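\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\qfrak}{\mathfrak{q}}
\newcommand{\Dfrak}{\mathfrak{D}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Galois Generators of Rings of Integers]{The Number of Galois Generators of a Wildly Ramified Ring of Integers}
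\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a Galois number field with group $G$. We prove that its ring of integers is generated over $\ZZ[G]$ by at most $1+\log_2[L:\QQ]$ elements, whatever the group and the ramification. The bound is sharp. It comes from an exact formula for the number of group ring generators of any ideal in any Galois extension of local fields, in either characteristic, which extends Noether's theorem to wild ramification. We also determine the asymptotic number of generators in $p$-adic Lie towers. For the Carlitz $\pfrak^{n+1}$-torsion extension of $\FF_q(\theta)$, we evaluate the formula in closed form by means of the hyperderivatives of the Anderson--Thakur function. The answer is quadratic in $n$, and so is the number of generators over the associated order. This answers, quantitatively, a question raised by Maurischat and Perkins.
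\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rings of integers as Galois modules}
For a module $M$ over a ring $R$, write $\mu_R(M)$ for its least number of generators. Let $E/F$ be a finite Galois extension of local fields with group $G$. Noether's theorem \cite{Noether} says that
\[ \mu_{\OO_F[G]}(\OO_E)=1 \iff E/F \text{ is tamely ramified}. \]
The subject of this paper is the value of this number when $E/F$ is wild.

The usual response to wild ramification is to enlarge the group ring to the \emph{associated order} $\{\xi\in F[G]:\xi\OO_E\subset\OO_E\}$. Leopoldt \cite{Leopoldt} proved that the integers of an abelian extension of $\QQ$ are cyclic over their associated order. Over other base fields this fails, as was shown by Aiba \cite{Aiba1,Aiba2} for Carlitz torsion extensions and by Byott \cite{Byott} for Lubin--Tate extensions.

Less is known about the size of the failure. The number of generators over the associated order was found by de Smit and Thomas \cite{dST} for extensions of degree $p$ in characteristic $p$, and by Byott, Childs and Elder \cite{BCE} for extensions with a sufficiently precise scaffold. Del Corso, Ferri and Lombardo \cite{DFL} studied a different measure, the least index of a free submodule. We know of no earlier count of generators which applies to all Galois extensions.

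\subsection{Maurischat--Perkins}
Let $A=\FF_q[\theta]$ and $K=\FF_q(\theta)$. Fix a monic irreducible $\pfrak\in A$ with a root $\zeta$, and put
\[ Q:=|A/\pfrak A|=p^f, \]
where $p$ is the characteristic. Let $K_n$ be the field generated over $K$ by the $\pfrak^{n+1}$-torsion of the Carlitz module. Write $A_n$ for its ring of integers and $G_n=(A/\pfrak^{n+1}A)^\times$ for its Galois group, which has order $Q^n(Q-1)$.

Angl\`es and Pellarin \cite{AP} showed that $K_n(\zeta)$ is generated by the Taylor coefficient $\omega^{(n)}(\zeta)$ of the Anderson--Thakur function $\omega$. Maurischat and Perkins \cite{MP} then built an integral basis of $A_n[\zeta]$ from monomials in such coefficients, on which $G_n$ acts by triangular matrices. At the end of their paper they ask Leopoldt's question for this ring: is it cyclic over its associated order $\RR_n\subset K(\zeta)[G_n]$? They refer to Aiba's counterexamples in this connection. We shall use their monomials to measure how many generators are really required.

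\subsection{New results}
For a Galois extension $L/L_0$ of number fields, put
\[ w(L/L_0):=\max_{\qfrak}\ \ord_\qfrak(e_\qfrak), \]
where $\qfrak$ runs over the primes of $L_0$ and $e_\qfrak$ is the ramification index of $\qfrak$ in $L$. Thus $w=0$ exactly when the extension is tame. All fractional ideals in this paper are non-zero.

\begin{thmA}
Let $L/L_0$ be a Galois extension of number fields with group $G$, and let $\afrak$ be a $G$-stable fractional ideal of $L$, for instance $\OO_L$.
\begin{enumerate}
\item One has $\mu_{\OO_{L_0}[G]}(\afrak)\le w(L/L_0)+2$.
\item If $L_0=\QQ$, then
\[ \mu_{\ZZ[G]}(\afrak)\le 1+\log_2[L:\QQ]. \]
Equality holds for the ring of integers of every cyclotomic field of $2$-power conductor.
\item Let $L_1\subset L_2\subset\cdots$ be finite Galois extensions of $L_0$. Suppose that the Galois group of their union is a $p$-adic Lie group in which some prime above $p$ has infinite inertia group. Then
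\[ \mu_{\OO_{L_0}[\Gal(L_n/L_0)]}(\OO_{L_n})\sim w(L_n/L_0)\qquad (n\to\infty). \]
\end{enumerate}
\end{thmA}

Part (3) applies, for example, to the $p$-power division fields of any non-zero abelian variety. Over function fields there is no logarithmic bound, and the Carlitz tower already shows this. Define
\begin{equation}\label{eq:gn}
 g_n:=1+\sum_{r=1}^{fn}\left\lceil \frac{p-1}{p}\,\min\bigl(p^r,\ n+1-\lceil r/f\rceil\bigr)\right\rceil
 \ \sim\ \frac{p-1}{2p}\,f\,n^2 .
\end{equation}
For $Q=2$, the values $g_0,\dots,g_4$ are $1,2,3,4,6$.

\begin{thmB}
For all $q$, all $\pfrak$ and all $n\ge1$, one has
\[ \mu_{A[G_n]}(A_n)=\mu_{A[\zeta][G_n]}(A_n[\zeta])=g_n \]
and
\[ g_{\lfloor (n-1)/2\rfloor}\ \le\ \mu_{\RR_n}(A_n[\zeta])\ \le\ g_n . \]
The same inequalities hold for $A_n$ over its associated order in $K[G_n]$.
\end{thmB}

So the associated order, which reduces the number of generators to one over $\QQ$, saves at most a factor $4+o(1)$ in the Carlitz tower. We do not determine the exact factor.

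Both theorems rest on a local formula, Theorem \ref{thm:exact}. If the wild inertia group of $E/F$ has order $p^N$, we attach to $E/F$ numbers $\gamma_1,\dots,\gamma_N$. The number $\gamma_r$ records how close to invariant an element can be when $p^r$ exactly divides the denominator of its valuation. These numbers and the different, together with the tame quotient of $G$, determine the number of generators of every ideal. We then prove
\begin{equation}\label{eq:main-bounds}
 \frac{p-1}{p}\,\min(u_r,e^*)\ \le\ p^r\gamma_r\ \le\ \min(u_r,e^*).
\end{equation}
Here $u_1\ge\dots\ge u_N$ are the positive upper ramification breaks, counted with multiplicity. The constant $e^*$ is $p/(p-1)$ times the absolute ramification index of $F$, and is infinite in characteristic $p$.

The use of almost invariant elements of prescribed valuation goes back to Sen's calculation of $H^1(G,\OO_E)$ for cyclic $G$ \cite{Sen69}. Le Borgne \cite{LB} studied such elements in an algebraic closure of a $p$-adic field. The inequality $p^r\gamma_r\le e^*$ is essentially his optimal form of the Ax--Sen--Tate theorem, and we include a short direct proof of it.

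\section{Generalities}

\subsection{Notations: $E/F$, $v$, $P$, $u_r$}
Let $F$ be a complete discretely valued field with perfect residue field $k$ of characteristic $p$, and let $\pi$ be a uniformizer. The valuation $v$, on $F$ and on its algebraic extensions, is always normalized by $v(\pi)=1$. Put $e_F=v(p)$ and $e^*=pe_F/(p-1)$; both are infinite if $F$ has characteristic $p$.

Let $E/F$ be a finite Galois extension, with residue field $k_E$, uniformizer $x$ and different $\Dfrak$. Write $G\supset I\supset P$ for the Galois, inertia and wild inertia groups, and put
\[ |P|=p^N,\qquad T=E^P. \]
For $\sigma\in P$ and real $t>0$, set
\[ i(\sigma)=v(\sigma x/x-1),\qquad P_t=\{\sigma\in P: i(\sigma)\ge t\},\qquad \varphi(t)=\int_0^t|P_s|\,ds. \]
Then $P_t=G^{\varphi(t)}$ in the upper numbering of \cite[Chapter IV]{Serre}. For $1\le r\le N$, let $t_r$ be the largest $t$ with $|P_t|\ge p^r$, and put $u_r=\varphi(t_r)$.

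\subsection{Almost invariant elements}
The \emph{level} $\ell(m)$ of a rational number $m$ is the exponent of $p$ in its reduced denominator. The group $v(E^\times)/v(T^\times)$ is cyclic of order $p^N$, and the class of $m$ has order $p^{\ell(m)}$. For $y\in E^\times$ and $0\le r\le N$, define
\[ \kappa(y)=\min_{\sigma\in P}v(\sigma y/y-1)>0,\qquad \gamma_r=\sup\{\kappa(y):\ \ell(v(y))=r\}. \]
We have $\kappa(yy')\ge\min(\kappa(y),\kappa(y'))$ and $\kappa(y^{-1})=\kappa(y)$. Also $\kappa=\infty$ on $T^\times$, so $\gamma_0=\infty$.

\begin{lem}[{\bf Dependence on the level}]\label{lem:level}
Let $y\in E^\times$, and let $m\in v(E^\times)$ satisfy $\ell(m)\le\ell(v(y))$. Then there is $y'\in E^\times$ with $v(y')=m$ and $\kappa(y')\ge\kappa(y)$. Hence $\gamma_0\ge\gamma_1\ge\dots\ge\gamma_N$, and $\gamma_r$ can be computed on the elements of any one valuation of level $r$.
\end{lem}

\begin{proof}
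The class of $m$ modulo $v(T^\times)$ is a multiple of that of $v(y)$. Take $y'=ay^j$ with suitable $a\in T^\times$ and $j\in\ZZ$.
\end{proof}

\subsection{Numbers of generators}\label{sec:gens}
Let $\Gamma$ be a finite group and $M$ a finite dimensional $k[\Gamma]$-module. Then
\[ \mu_{k[\Gamma]}(M)=\max_V\ \lceil \dim\Hom_\Gamma(M,V)/\dim V\rceil, \]
where $V$ runs over the non-zero finite dimensional modules. Indeed, the inequality $\ge$ is clear, and the other follows from Nakayama's lemma on taking $V$ simple. By this formula, $\mu$ does not change under a finite extension of $k$.

Now let $R$ be the ring of integers of a number field, or one of $A$ and $A[\zeta]$. Let $L$ be a finite Galois extension of its fraction field, with group $\Gamma$, and let $\afrak$ be a $\Gamma$-stable fractional ideal of $L$. For a prime $\qfrak$ of $R$, the completion $\afrak_\qfrak=\afrak\otimes_RR_\qfrak$ is induced from the completion of $\afrak$ at one prime above $\qfrak$, viewed as a module for the decomposition group. So $\afrak_\qfrak$ needs no more generators than that module, and it has the same coinvariants. If $\qfrak$ is unramified, one generator suffices. The next lemma is a simple case of the principle in \cite{Swan}.

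\begin{lem}[{\bf Local to global}]\label{lem:global}
Put $g=\max_\qfrak\mu_{R_\qfrak[\Gamma]}(\afrak_\qfrak)$. Then $g\le\mu_{R[\Gamma]}(\afrak)\le\max(2,g)$.
\end{lem}

\begin{proof}
Only the second inequality needs proof. Let $g'=\max(2,g)$, and choose $g'$ generators of $\afrak_\qfrak$ for each ramified $\qfrak$. By Nakayama's lemma they matter only modulo $\qfrak$.

The elements of $\afrak$ which are congruent to the first generator at every ramified prime form a coset of a lattice. This coset is Zariski dense in $L$, so it contains a normal basis generator $y_1$. The module $\afrak/R[\Gamma]y_1$ is supported at finitely many primes. Choose $y_2,\dots,y_{g'}\in\afrak$ congruent to the remaining generators at the ramified primes, and such that $y_2$ generates $\afrak_\qfrak$ at each unramified prime of this support. Then $y_1,\dots,y_{g'}$ generate $\afrak$ at every prime.
\end{proof}

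\section{Results}

\subsection{Upper bounds for \boldmath$\gamma_r$}

\begin{prop}[{\bf The bound by the breaks}]\label{prop:breaks}
For $1\le r\le N$ we have $p^r\gamma_r\le u_r$. In particular, the supremum defining $\gamma_r$ is attained.
\end{prop}

\begin{proof}
Put $s=p^{N-r}$. By Lemma \ref{lem:level}, it suffices to bound $\kappa(y)$ when $v(y)=s\,v(x)$. Write $y=g(x)$ with $g\in T[X]$ of degree less than $p^N$. The non-zero terms of $g(x)$ have distinct valuations modulo $v(T^\times)$. So the term of degree $s$ has valuation $v(y)$, and the others have larger valuation. Therefore $g(xZ)/y-1$ lies in $\OO_E[Z]$ and reduces to $Z^s-1=(Z-1)^s$. Over an algebraic closure, it is the product of $\prod_{j=1}^s(Z-z_j)$, where $v(z_j-1)>0$, and a polynomial which reduces to $1$. Substituting $Z=\sigma x/x$ gives
\[ v(\sigma y/y-1)=\sum_{j=1}^s v(\sigma x/x-z_j)=\int_0^\infty n_\sigma(t)\,dt\qquad(\sigma\in P), \]
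where $n_\sigma(t)$ counts the $j$ for which $z_j$ lies in the disc
\[ B_\sigma(t)=\{z: v(z-\sigma x/x)\ge t\}. \]

We claim that some $\sigma$ satisfies $n_\sigma(t)\le|P_t|/p^r$ for all $t>0$. For small $t$, equality holds for every $\sigma$. Since $v(\sigma x/x-\tau x/x)=i(\sigma^{-1}\tau)$, the discs $B_\sigma(t)$ and $B_\tau(t)$ are equal if $\sigma P_t=\tau P_t$, and are disjoint otherwise. Suppose that the inequality holds for $\sigma$ at $t$, and let $t'>t$. The discs $B_\tau(t')$ with $\tau\in\sigma P_t$ form $[P_t:P_{t'}]$ disjoint subsets of $B_\sigma(t)$. One of them therefore has $n_\tau(t')\le|P_{t'}|/p^r$. Replacing $\sigma$ by $\tau$ does not change $n_\sigma$ on $(0,t]$. All the functions involved have finitely many jumps, so finitely many such steps prove the claim.

For this $\sigma$, the integer $n_\sigma(t)$ vanishes when $t>t_r$. Hence
\[ \kappa(y)\le p^{-r}\int_0^{t_r}|P_t|\,dt=p^{-r}u_r.\qedhere \]
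\end{proof}

For the next result, compare \cite[Theorem 3]{Sen69} and \cite{LB}.

\begin{prop}[{\bf The bound by \boldmath$v(p)$}]\label{prop:ax}
Suppose that $F$ has characteristic zero. Then $p^r\gamma_r\le e^*$ for $1\le r\le N$.
\end{prop}

\begin{proof}
First take $r=1$, and suppose that $\gamma:=\gamma_1>e_F/(p-1)$. Choose $y$ with $\ell(v(y))=1$ and $\kappa(y)=\gamma$, and write $\sigma y/y=1+\epsilon_\sigma$ for $\sigma\in P$. Let $\equiv$ denote congruence modulo elements of valuation greater than $\gamma$. As $p\gamma>e_F+\gamma$, we have
\[ p^{-1}\bigl((1+\epsilon_\sigma)^p-1\bigr)\equiv\epsilon_\sigma . \]
In particular $y^p\notin T$. Choose $a\in T$ with $v(y^p-a)$ maximal. Since $E/T$ is totally ramified, $v(y^p-a)\notin v(T^\times)$. On the other hand $v(y^p)\in v(T^\times)$, so $a\neq0$ and $v(y^p/a-1)>0$. The element $z=(y^p-a)/(pa)$ therefore satisfies
\[ \ell(v(z))\ge1,\qquad \sigma z-z\equiv\epsilon_\sigma\quad(\sigma\in P). \]
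It follows that $v(z)+\kappa(z)=\gamma$. Lemma \ref{lem:level} gives $\kappa(z)\le\gamma$, so $v(z)\ge0$. As $v(z)$ has positive level, in fact $v(z)>0$. Consequently
\[ \sigma(1+z)/(1+z)\equiv1+\epsilon_\sigma\qquad(\sigma\in P). \]
Thus $y/(1+z)$ has the same valuation as $y$, and $\kappa(y/(1+z))>\gamma$. This is a contradiction, so $\gamma_1\le e_F/(p-1)$.

For $r\ge2$ we have $\gamma_r\le\gamma_1\le e_F/(p-1)$. Taking $p$-th powers then gives $\gamma_{r-1}\ge\min(p\gamma_r,\gamma_r+e_F)=p\gamma_r$, and the result follows by induction.
\end{proof}

\subsection{Lower bounds for \boldmath$\gamma_r$}
Almost invariant elements arise as approximate roots of invariant ones. The following lemma is a finite level version of a phenomenon familiar from the field of norms \cite{Win}.

\begin{lem}[{\bf Approximate roots}]\label{lem:roots}
Let $H\subset P$ be a subgroup, let $r\ge1$, and let $\lambda$ be a real number with
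\[ 0<\lambda\le e_F,\qquad \lambda\le\int_0^\infty\max\bigl(0,|H\cap P_t|-p^{r-1}\bigr)\,dt . \]
For every non-zero $a\in E^H$ there is $y\in E^\times$ with $v(a/y^{p^r}-1)\ge\lambda$. Any such $y$ satisfies $\kappa(y)\ge p^{-r}\min(\lambda,\kappa(a))$.
\end{lem}

\begin{proof}
Put $M=E^H$ and $D=|H|$. The hypothesis forces $p^r\mid D$. The minimal polynomial $\sum_{j=0}^Dc_jX^j$ of $x$ over $M$ is Eisenstein, so $\varpi=c_0$ is a uniformizer of $M$. We have
\[ \sum_{j=0}^D c_jx^{j-D}(1+Z)^j=\prod_{\sigma\in H}\bigl(Z-(\sigma x/x-1)\bigr). \]
The integral in the statement is the sum of the $D-p^{r-1}$ smallest of the numbers $i(\sigma)$, $\sigma\in H$. So for $1\le b\le p^{r-1}$, the coefficient of $Z^b$ has valuation at least $\lambda$. This coefficient is $\sum_{j=1}^D\binom jb c_jx^{j-D}$. Its non-zero terms have distinct valuations, so each has valuation at least $\lambda$. If $p^r\nmid j$, let $b$ be the largest power of $p$ dividing $j$. Then $\binom jb$ is a unit, and we obtain
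\begin{equation}\label{eq:eis}
 v(c_jx^j/\varpi)\ge\lambda\qquad (p^r\nmid j).
\end{equation}

We now work in $\OO_E/\{z:v(z)\ge\lambda\}$. This ring has characteristic $p$, so its $p^r$-th powers form a subring $B$. The residue field is perfect and $\varpi$ is nilpotent, so $B[\varpi]$ contains the image of $\OO_M$. By \eqref{eq:eis}, it also contains the image of the unit
\[ \eta=x^D/\varpi=-\sum_{j<D}(c_j/\varpi)x^j . \]
As $\eta+1$ is nilpotent, $B[\varpi]$ contains $\eta^{-1}$ as well. Hence $\varpi\in x^DB[\varpi]$, and so $B[\varpi]=B+x^DB[\varpi]$. Since $x^D$ is a nilpotent element of $B$, iteration gives $B[\varpi]=B$.

Write $a=\varpi^ju=x^{Dj}\eta^{-j}u$ with $u\in\OO_M^\times$. The unit $\eta^{-j}u$ maps into $B$, and $x^{Dj}$ is a $p^r$-th power. This proves the first assertion. For the second, $(\sigma y/y)^{p^r}-1$ has valuation at least $\min(\lambda,\kappa(a))$ for all $\sigma\in P$, and it is congruent to $(\sigma y/y-1)^{p^r}$ modulo $p$.
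\end{proof}

For $H=P$, the integral is at least $(1-1/p)u_r$, because $|P_t|\ge p^r$ for $t\le t_r$. Apply the lemma with $a=\pi$ and $\lambda=(1-1/p)\min(u_r,e^*)$. The resulting $y$ has valuation $p^{-r}$, so $p^r\gamma_r\ge\lambda$. With Propositions \ref{prop:breaks} and \ref{prop:ax}, this proves \eqref{eq:main-bounds}.

\subsection{The exact number of generators}
For $m\in v(E^\times)$, let $\psi_m:I/P\to k_E^\times$ be the character sending $\sigma$ to the residue of $\sigma y/y$, where $v(y)=m$. Every character of $I/P$ arises in this way, and $\psi_m=\psi_{m'}$ if and only if $m-m'\in p^{-N}\ZZ$. The group $G$ permutes these characters through its conjugation action on $I/P$.

Let $\afrak$ be a fractional ideal of $E$. Put $h=-v(\afrak\Dfrak)$ and
\[ S=\bigl\{m\in v(E^\times):\ 0<h-m\le\min(1,\gamma_{\ell(m)})\bigr\},\qquad S_\psi=\{m\in S:\psi_m=\psi\}. \]

\begin{thm}[{\bf Generators of an ideal}]\label{thm:exact}\
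\begin{enumerate}
\item With $\Omega$ running over the $G$-orbits of characters of $I/P$, we have
\[ \mu_{\OO_F[G]}(\afrak)=\max_\Omega\ \Bigl\lceil\frac1{|\Omega|}\sum_{\psi\in\Omega}|S_\psi|\Bigr\rceil . \]
If $E/F$ is abelian or totally ramified, this is $\max_\psi|S_\psi|$.
\item The coinvariants $(\afrak/\pi\afrak)_G$ have dimension $|S_{\mathbf 1}|$ over $k$, where $\mathbf 1$ is the trivial character.
\item Suppose that $G=P$. For each $m\in S$ choose any element $z_m\in E$ of valuation $-v(\Dfrak)-p^{-N}-m$. Then the $z_m$ form a minimal system of generators of $\afrak$ over $\OO_F[G]$.
\end{enumerate}
\end{thm}

\begin{proof}
The kernel of $\OO_F[G]\to k[G/P]$ lies in the Jacobson radical, because $P$ is a normal $p$-subgroup. So a subset generates $\afrak$ if and only if it generates $M=(\afrak/\pi\afrak)_P$ over $k[G/P]$.

Put $U=E^I$ and $\bfrak=\afrak^{-1}\Dfrak^{-1}$, so that $v(\bfrak)=h$. The pairing
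\begin{equation}\label{eq:pairing}
 \afrak/\pi\afrak\times\pi^{-1}\bfrak/\bfrak\to\OO_U/\pi=k_E,\qquad (z,y)\mapsto\pi\Tr_{E/U}(zy),
\end{equation}
is perfect and $I$-invariant. Thus $M$ is $k_E$-dual to $V=(\pi^{-1}\bfrak/\bfrak)^P$.

Filter $V$ by the valuation. The graded piece at $m\in[h-1,h)$ has dimension at most one. It is non-zero exactly when some $y$ with $v(y)=m$ satisfies $m+\kappa(y)\ge h$. By Lemma \ref{lem:level} and Proposition \ref{prop:breaks}, this means $m\in S$. The group $I/P$ has order prime to $p$ and acts on this piece by $\psi_m$. Hence, as a $k_E[I/P]$-module, $M$ contains $\psi^{-1}$ with multiplicity $|S_\psi|$.

The action of $G/P$ on $M$ is $k_E$-semilinear, and $G/I$ permutes the primitive idempotents of $k_E\otimes_kk_E$ simply transitively. So $k_E\otimes_kM$ is induced from the $k_E[I/P]$-module $M$. Writing $\Ind$ for induction from $I/P$ to $G/P$, we get
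\[ k_E\otimes_kM\cong\bigoplus_\psi(\Ind\psi^{-1})^{\oplus|S_\psi|},\qquad k_E[G/P]\cong\bigoplus_\psi\Ind\psi^{-1}. \]
Characters in one orbit induce isomorphic modules. Characters in different orbits induce modules with no common composition factor. So the first module is a quotient of $g$ copies of the second if and only if $\sum_{\psi\in\Omega}|S_\psi|\le g|\Omega|$ for all $\Omega$. By \S\ref{sec:gens}, this proves (1). Taking coinvariants proves (2).

In (3), the $z_m$ lie in $\afrak$ because $m\le h-p^{-N}$. Represent a basis of $V$ by elements $y_m$ with $v(y_m)=m$, for $m\in S$. If $m'>m$, then $z_my_{m'}\in\Dfrak^{-1}$, so \eqref{eq:pairing} vanishes on $(z_m,y_{m'})$. It does not vanish on $(z_m,y_m)$: we have $\OO_Fz_my_m+\Dfrak^{-1}=x^{-1}\Dfrak^{-1}$, and the trace is not integral on this ideal. The matrix of the pairing is therefore triangular and invertible, and the $z_m$ give a basis of $M$.
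\end{proof}

Part (3) is an integral counterpart of the valuation criterion for field normal bases of Byott and Elder \cite{BE}.

To count $S_\psi$, fix $\psi$. For $0\le r\le N$, the $m$ with $\psi_m=\psi$ and $\ell(m)\le r$ form a coset of $p^{-r}\ZZ$. Let $\nu_r(\gamma)$ be the number of them in $[h-\gamma,h)$. For $\gamma\ge0$ and integers $j\ge0$ we have
\begin{equation}\label{eq:nu}
 \lfloor p^r\gamma\rfloor\le\nu_r(\gamma)\le\lceil p^r\gamma\rceil,\qquad \nu_r(\gamma+jp^{-r})=\nu_r(\gamma)+j .
\end{equation}
The function $\delta_r=\nu_r-\nu_{r-1}$ counts those of level exactly $r$, so it is non-negative and non-decreasing. By definition,
\begin{equation}\label{eq:count}
 |S_\psi|=1+\sum_{r=1}^N\delta_r\bigl(\min(1,\gamma_r)\bigr).
\end{equation}
For $N=0$ we recover the fact that every ideal of a tame extension is cyclic.

\begin{cor}[{\bf Generators and ramification}]\label{cor:breaks}
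Put $c=1-1/p$ and $W=\sum_{r=1}^N\min(u_r,e^*,p^r)$. For every fractional ideal $\afrak$ of $E$,
\[ c^2W-2N\ \le\ \mu_{\OO_F[G]}(\afrak)-1\ \le\ cW+2N . \]
\end{cor}

\begin{proof}
By \eqref{eq:nu}, $|\delta_r(\gamma)-cp^r\gamma|\le2$. So \eqref{eq:main-bounds} and \eqref{eq:count} give these bounds for each $|S_\psi|-1$. By Theorem \ref{thm:exact}, $\mu_{\OO_F[G]}(\afrak)$ lies between the least and the greatest of the $|S_\psi|$.
\end{proof}

\subsection{The logarithmic bound}

\begin{thm}[{\bf Generators in characteristic zero}]\label{thm:log}
Suppose that $F$ has characteristic zero. For every fractional ideal $\afrak$ of $E$,
\[ \mu_{\OO_F[G]}(\afrak)\le e_FN+2 . \]
If $p-1$ divides $e_F$, then $\mu_{\OO_F[G]}(\afrak)\le e_FN+1$.
\end{thm}

\begin{proof}
Put $\beta_r=e^*/p^r$, so that $\beta_r=\beta_{r+1}+e_Fp^{-r}$. Then \eqref{eq:nu} gives
\[ \delta_r(\beta_r)=e_F+\nu_r(\beta_{r+1})-\nu_{r-1}(\beta_r). \]
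By Proposition \ref{prop:ax} we have $\gamma_r\le\beta_r$. The resulting bound for \eqref{eq:count} telescopes:
\[ |S_\psi|\le1+e_FN+\nu_N(\beta_{N+1})-\nu_0(\beta_1)\le1+e_FN+\Bigl\lceil\frac{e_F}{p-1}\Bigr\rceil-\Bigl\lfloor\frac{e_F}{p-1}\Bigr\rfloor . \]
Now apply Theorem \ref{thm:exact}.
\end{proof}

\begin{proof}[Proof of Theorem A, parts (1) and (2)]
For the completion at $\qfrak$ we have $e_FN=\ord_\qfrak(e_\qfrak)$. So (1) follows from Theorem \ref{thm:log} and Lemma \ref{lem:global}.

For (2), we may assume that $D=[L:\QQ]\ge2$. Then $1+\log_2D\ge2$, and by Lemma \ref{lem:global} it suffices to prove the bound at each wildly ramified prime $p$. Here $e_F=1$ and $p^N\mid D$. If $p=2$, then $N+1\le1+\log_2D$ generators suffice. If $p$ is odd, then $N+2$ generators suffice, and $N+2\le1+\log_2D$ unless $D=p=3$. In that case $\gamma_1\in\frac13\ZZ$ and $\gamma_1\le\frac12$. So $\gamma_1=\frac13$, and $|S|\le2$ by \eqref{eq:count}.

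Finally, let $\xi$ be a primitive $2^{n+1}$-th root of unity. The Galois group permutes the basis $\{\xi^j:0\le j<2^n\}$ of $\ZZ[\xi]/2$ with $n+1$ orbits. So the coinvariants have dimension $n+1=1+\log_2[\QQ(\xi):\QQ]$, and this many generators are needed.
\end{proof}

\subsection{\boldmath$p$-adic Lie towers}
Let $F$ be a finite extension of $\QQ_p$. Let $E_\infty/F$ be a Galois extension whose group $\mathcal G$ is a $p$-adic Lie group with infinite inertia subgroup. We use the following consequence of Sen's theorem \cite{Sen72} (see also \cite[\S1.2]{Win}): for every $u>0$, the ramification group $\mathcal G^u$ is open in the inertia group.

Write $E_\infty$ as an increasing union of finite Galois extensions $E_n/F$. Let $p^{N_n}$ be the order of the wild inertia group of $E_n/F$, so that $N_n\to\infty$.

\begin{thm}[{\bf Growth in a tower}]\label{thm:tower}
As $n\to\infty$ we have $|S_\psi|\sim e_FN_n$, uniformly in the fractional ideal $\afrak$ of $E_n$ and in $\psi$. In particular,
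\[ \mu_{\OO_F[\Gal(E_n/F)]}(\afrak)\sim e_FN_n . \]
\end{thm}

\begin{proof}
The upper bound was obtained in the proof of Theorem \ref{thm:log}. For the lower bound we show that $p^r\gamma_r$ is close to $e^*$ for most $r$. Note that $\kappa(y)$ is the same in every $E_n$ containing $y$.

\textbf{First step:} For each $a\in E_\infty^\times$ there is a constant $C$ with the following property. For all large $n$ and all $1\le r\le N_n-C$, Lemma \ref{lem:roots} applies to $a$ in $E=E_n$ with $\lambda=e_F$.

Say $a\in E_l$, and choose $u>0$ such that $\mathcal G^u$ acts trivially on $E_l$. Let $p^C$ be the index of $\mathcal G^{u+e^*}$ in the wild inertia subgroup of $\mathcal G$. For $n\ge l$, take $H=P\cap\Gal(E_n/E_l)$. Whenever $u\le\varphi(t)\le u+e^*$, we have $P_t\subset H$ and $|P_t|\ge p^{N_n-C}\ge p^r$. These $t$ contribute at least $(1-1/p)e^*=e_F$ to the integral in the lemma.

\textbf{Second step:} For $j\ge1$ put $\eta_j=e_F(1+p^{-1}+\dots+p^{1-j})<e^*$. There is $y\in E_\infty$ with $v(y)=1/p$ and $\kappa(y)\ge\eta_j/p$.

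We first find $y$ with $\pi=y^p(1+\epsilon)$ and $v(\epsilon)\ge\eta_j$. For $j=1$, this is the first step. Suppose that $y$ has been found for $j$; we may assume $\epsilon\ne0$. By the first step, $\epsilon=z^p(1+\epsilon')$ with $v(\epsilon')\ge e_F$. Then
\[ v\bigl(1+\epsilon-(1+z)^p\bigr)\ge e_F+v(z)\ge e_F+\eta_j/p=\eta_{j+1}, \]
so $y(1+z)$ works for $j+1$.

For such a $y$ we have $v((\sigma y/y)^p-1)\ge\eta_j$ for all $\sigma$. If $s=v(\sigma y/y-1)$ were less than $\eta_j/p$, then $s<e_F/(p-1)$, and that valuation would equal $ps<\eta_j$. Hence $\kappa(y)\ge\eta_j/p$.

\textbf{Third step:} Fix $j$, and apply the first step to this $y$. Since $\eta_j/p\le e_F$, we obtain a constant $C_j$ such that, for all large $n$,
\[ \min(1,\gamma_r)\ge\eta_j/p^r\qquad(C_j\le r\le N_n-C_j). \]
Consider a block $b-j<r\le b$ of $j$ consecutive indices in this range. Put $\alpha_r=e_F\sum_{s=r}^bp^{-s}$ and $\alpha_{b+1}=0$. Then $\alpha_r\le\eta_j/p^r$ on the block, and
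\[ \delta_r(\alpha_r)=e_F+\nu_r(\alpha_{r+1})-\nu_{r-1}(\alpha_r). \]
So the block contributes at least $je_F-\nu_{b-j}(\alpha_{b-j+1})$ to \eqref{eq:count}. This is at least $(j-1)e_F$, because $\alpha_{b-j+1}\le e_Fp^{j-b}$. Summing over disjoint blocks gives
\[ |S_\psi|\ge(1-1/j)\,e_FN_n-C_j', \]
with $C_j'$ independent of $n$, $\afrak$ and $\psi$. As $j$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem A, part (3)]
The upper bound is part (1). A compact $p$-adic Lie group has an open pro-$p$ subgroup, so the prime-to-$p$ part of $[L_n:L_0]$ is bounded. Hence $\ord_\qfrak(e_\qfrak)$ is uniformly bounded, except at the infinitely ramified primes above $p$, where it tends to infinity. At each of these finitely many primes, the coinvariants of $\OO_{L_n}/\qfrak\OO_{L_n}$ have dimension $(1+o(1))\ord_\qfrak(e_\qfrak)$ over $\OO_{L_0}/\qfrak$, by Theorems \ref{thm:exact}(2) and \ref{thm:tower}. This dimension is a lower bound for the number of generators.
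\end{proof}

\subsection{Carlitz torsion extensions: the group ring}\label{sec:carlitz}
From now on $F=\FF_Q((\pi))$ with $\pi=\theta-\zeta$. This is the completion of $K$ at $\pfrak$, and also that of $K(\zeta)$ at $\theta-\zeta$. Let $E=E_n$ be the completion of $K_n$ at the prime above $\pfrak$. It is totally ramified over $F$, with group $G_n$.

Expanding $a\in A$ as $a(\zeta+z)=\sum_ia_iz^i$ identifies $G_n$ with $(\FF_Q[z]/z^{n+1})^\times$. The wild inertia group $P$ is given by $a_0=1$, and $N=fn$. Put $x_j=\omega^{(j)}(\zeta)\in\OO_E$ for $0\le j\le n$. We need three facts about these elements, taken from \cite[Corollary 3.2, Theorem 3.8 and its proof]{MP}; see also \cite{AP}:
\begin{gather}
 \sigma_a(x_j)=\sum_{i=0}^ja_{j-i}x_i,\label{eq:action}\\
 v(x_j)=\frac1{Q^j(Q-1)},\label{eq:val}\\
 x_0^{Q-1}\in\OO_F,\qquad x_j^Q\in\OO_Fx_0+\dots+\OO_Fx_j.\label{eq:rel}
\end{gather}
In particular, $x_n$ is a uniformizer. If $a=1+a_jz^j+\cdots$ with $a_j\ne0$, then $i(\sigma_a)=(Q^j-1)v(x_n)$. This gives the familiar values
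\begin{equation}\label{eq:ram}
 u_r=n+1-\lceil r/f\rceil,\qquad v(\Dfrak)=n+1-\frac1{Q-1}.
\end{equation}
The lower bound in \eqref{eq:main-bounds} is too weak for an exact count. Better elements come from the zeros of the Taylor polynomial of $\omega$.

\begin{prop}[{\bf Almost invariant elements from \boldmath$\omega$}]\label{prop:omega}
Let $1\le r\le fn$, and let $j$ be an integer prime to $p$ with $1\le j\le u_r$. Then $p^r\gamma_r\ge j$.
\end{prop}

\begin{proof}
Put $\Theta(z)=\sum_{i=0}^nx_iz^i$. By \eqref{eq:val}, $v(x_{l-1})-v(x_l)=Q^{-l}$. The Newton polygon therefore gives
\[ \Theta(z)=x_0\prod_{l=1}^n(1-z/\rho_l),\qquad \rho_l\in E,\quad v(\rho_l)=Q^{-l}. \]
Let $\sigma=\sigma_a\in P$ act on coefficients. By \eqref{eq:action},
\begin{equation}\label{eq:theta}
 \sigma\Theta\equiv a\,\Theta\pmod{z^{n+1}\OO_E[z]}.
\end{equation}
Hence $(\sigma\Theta)(\rho_l)$ has valuation at least $(n+1)Q^{-l}$. From the product, this valuation equals
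\[ v(x_l)+lQ^{-l}+v(1-\rho_l/\sigma\rho_l). \]
As $v(x_l)\le Q^{-l}$, we conclude that
\begin{equation}\label{eq:rho}
 \kappa(\rho_l)\ge(n-l)Q^{-l}.
\end{equation}

Now let $b=\lceil r/f\rceil$, so that $j\le n+1-b\le n$. The power sum $\sum_l\rho_l^{-j}$ is the coefficient of $z^{j-1}$ in $-\Theta'/\Theta$. By \eqref{eq:theta}, $\sigma$ changes $\Theta'/\Theta$ by $a'/a$ modulo $z^n$. So $\sigma$ changes the power sum by an element of $\FF_Q$. For $l<b$ we have $j\le n-l$, and \eqref{eq:rho} shows that $\sigma$ changes $\rho_l^{-j}$ by an element of $\OO_E$. It follows that
\[ y=\sum_{l=b}^n\rho_l^{-j} \]
satisfies $\sigma y-y\in\OO_E$ for all $\sigma\in P$. Since $v(y)=-jQ^{-b}$, we get $\kappa(y)\ge jQ^{-b}$. The element $y^{p^{fb-r}}$ has valuation $-jp^{-r}$, which has level $r$, and $\kappa(y^{p^{fb-r}})\ge jp^{-r}$.
\end{proof}

\begin{thm}[{\bf Generators over the group ring}]\label{thm:carlitz}
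For all $n\ge0$ we have $\mu_{\OO_F[G_n]}(\OO_{E_n})=g_n$.
\end{thm}

\begin{proof}
Put $w_r=\min(p^r,u_r)$, which is an integer. By \eqref{eq:gn} and \eqref{eq:ram},
\[ g_n=1+\sum_{r=1}^{fn}\bigl(w_r-\lfloor w_r/p\rfloor\bigr). \]
For every $\psi$, Proposition \ref{prop:breaks} and \eqref{eq:nu} give
\[ \delta_r(\min(1,\gamma_r))\le\delta_r(w_rp^{-r})\le w_r-\lfloor w_r/p\rfloor, \]
so $|S_\psi|\le g_n$.

By \eqref{eq:ram}, $h=-v(\Dfrak)$ has level zero. Take $\psi=\psi_h$. Then $S_\psi$ contains $h-1$. By Proposition \ref{prop:omega}, it also contains $h-jp^{-r}$ whenever $1\le r\le fn$, $1\le j\le w_r$ and $p\nmid j$. These are $g_n$ distinct numbers, and Theorem \ref{thm:exact} finishes the proof.
\end{proof}

\subsection{Carlitz torsion extensions: the associated order}
Let $\widehat\RR_n\subset F[G_n]$ be the associated order of $\OO_{E_n}$. It contains elements with large denominators, such as $\pi^{-n}\sum_a\sigma_a$. We show that all denominators disappear halfway down the tower.

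\begin{thm}[{\bf The associated order on lower layers}]\label{thm:order}
Let $m\ge0$ and $n\ge2m+1$. The image of $\widehat\RR_n$ in $F[G_m]$ is $\OO_F[G_m]$.
\end{thm}

The proof uses certain Hankel determinants. For $l\ge1$ put
\[ D_l=\det\bigl(a_{l-i-i'}\bigr)_{0\le i,i'<\lceil l/2\rceil}, \]
a polynomial in $a_1,\dots,a_l$, and put $D_0=D_{-1}=1$.

\begin{lem}\label{lem:hankel}
The number $c_m$ of points of $\FF_Q^m$ at which $D_mD_{m-1}\ne0$ is congruent to $(-1)^m$ modulo $p$.
\end{lem}

\begin{proof}
We have $c_0=1$. For $m\ge1$, the polynomial $D_m-a_mD_{m-2}$ does not involve $a_m$. Fix $a_1,\dots,a_{m-1}$. The number of $a_m$ with $D_m\ne0$ is $Q-1$ if $D_{m-2}\ne0$, and is $0$ or $Q$ otherwise. Hence $c_m\equiv-c_{m-1}\pmod p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Let $\mathcal F$ be the $\OO_F$-module of functions $\phi:G_n\to F$ such that $\sum_a\xi_a\phi(a)\in\OO_F$ for all $\sum_a\xi_a\sigma_a\in\widehat\RR_n$. It is stable under translation. It contains the matrix coefficients of the action of $G_n$ on any $\OO_F$-basis of $\OO_{E_n}$. It suffices to show that $\mathcal F$ contains every $\FF_Q$-valued function which factors through $G_m$, since these include the indicator functions of the fibres of $G_n\to G_m$.

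We use the basis of monomials
\[ x_0^{b_0}x_1^{b_1}\cdots x_n^{b_n},\qquad 0\le b_0\le Q-2,\quad 0\le b_1,\dots,b_n\le Q-1, \]
a local form of the digit derivative basis of \cite{MP}. It is a basis because, by \eqref{eq:val}, these monomials take each valuation in $v(E^\times)\cap[0,1)$ exactly once. By \eqref{eq:rel}, any other monomial in the $x_j$ is an $\OO_F$-linear combination of basis monomials of strictly smaller total degree.

\textbf{First step:} Let $J,J'\subset\{1,\dots,n\}$ both have $s$ elements, and let $0\le b\le Q-2$. Put $\Delta(a)=\det(a_{j-i})_{j\in J,\,i\in J'}$, where $a_l=0$ for $l<0$. Then the function $a_0^b\Delta(a)^{Q-1}$ lies in $\mathcal F$.

Consider the coefficient of the basis element $x_0^b\prod_{i\in J'}x_i^{Q-1}$ in
\[ \sigma_a\Bigl(x_0^b\prod_{j\in J}x_j^{Q-1}\Bigr). \]
By \eqref{eq:action}, the displayed element is a homogeneous polynomial in the $x_i$, of the same degree as that basis element. So reduction by \eqref{eq:rel} does not affect the coefficient. It is therefore $a_0^b$ times the coefficient of $\prod_{i\in J'}X_i^{Q-1}$ in
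\[ \Phi(X)=\prod_{j\in J}\Bigl(\sum_{i\in J'}a_{j-i}X_i\Bigr)^{Q-1}. \]
The latter coefficient is $\Delta(a)^{Q-1}$, by a known identity (cf.\ \cite{Glynn}) whose proof we recall. As $\Phi$ is homogeneous of degree $s(Q-1)$, the coefficient equals $(-1)^s\sum_{X\in\FF_Q^s}\Phi(X)$. If $\Delta(a)\ne0$, a linear change of variables shows that the sum is $(-1)^s$. If $\Delta(a)=0$, then $\Phi$ is constant on the cosets of a line, and the sum is zero.

\textbf{Second step:} We choose $J=J_1\cup J_2$ and $J'=J_1'\cup J_2'$, where
\begin{align*}
 J_1&=\{m+1-i\},& J_1'&=\{1+i\}&&(0\le i<\lceil m/2\rceil),\\
 J_2&=\{2m+1-i\},& J_2'&=\{m+2+i\}&&(0\le i<\lceil (m-1)/2\rceil).
\end{align*}
These sets lie in $\{1,\dots,n\}$ because $n\ge2m+1$. Every element of $J_1$ is smaller than every element of $J_2'$. So the matrix is block triangular, and $\Delta=\pm D_mD_{m-1}$.

Thus $\phi=\Delta^{Q-1}$ is the indicator function of the set where $D_mD_{m-1}\ne0$. It factors through $G_m=\FF_Q^\times\times\Gamma$, where $\Gamma$ is the subgroup $a_0=1$, and it is invariant under $\FF_Q^\times$. By Lemma \ref{lem:hankel}, its sum over $\Gamma$ is non-zero. As $\Gamma$ is a $p$-group, $\sum_{a\in\Gamma}\phi(a)\sigma_a$ is then a unit of the local ring $\FF_Q[\Gamma]$. So the translates of $\phi$ span all functions $\Gamma\to\FF_Q$. The characters $a_0^b$ span all functions $\FF_Q^\times\to\FF_Q$. Therefore the translates of the functions $a_0^b\phi\in\mathcal F$ span all functions $G_m\to\FF_Q$, as required.
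\end{proof}

\begin{cor}[{\bf Generators over the associated order}]\label{cor:order}
For $n\ge1$ and $m=\lfloor(n-1)/2\rfloor$, we have $\mu_{\widehat\RR_n}(\OO_{E_n})\ge g_m$.
\end{cor}

\begin{proof}
By \eqref{eq:ram}, the different of $E_n/E_m$ is generated by $\pi^{n-m}$. So $\pi^{m-n}\Tr_{E_n/E_m}$ maps $\OO_{E_n}$ onto $\OO_{E_m}$. This map commutes with $F[G_n]$. By Theorem \ref{thm:order}, it takes generators over $\widehat\RR_n$ to generators over $\OO_F[G_m]$. Now apply Theorem \ref{thm:carlitz}.
\end{proof}

\begin{proof}[Proof of Theorem B]
The only prime of $A$ which ramifies in $A_n$ is $\pfrak$. The only primes of $A[\zeta]$ which ramify in $A_n[\zeta]$ are the $\theta-\zeta'$, with $\zeta'$ a root of $\pfrak$. Theorem \ref{thm:carlitz} applies at each of these primes. Since $g_n\ge2$ for $n\ge1$, Lemma \ref{lem:global} gives the two equalities.

Each global associated order contains the group ring, which gives the upper bound. It is also contained in $\widehat\RR_n$, so the lower bound follows from Corollary \ref{cor:order}.
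\end{proof}

\begin{rem}
Theorem B extends to the Carlitz $\mfrak$-torsion field for any modulus $\mfrak$ which is not squarefree. Write $\mfrak=\pfrak^{n+1}\mfrak'$ with $\pfrak\nmid\mfrak'$, and put $G'=(A/\mfrak'A)^\times$. The $\mfrak'$-torsion field is unramified at $\pfrak$. So the $\pfrak$-adic completion of the ring of integers is $\OO_{E_n}\otimes_{\OO_F}\OO_F[G']$ as a module for $G_n\times G'$, and its associated order is $\widehat\RR_n\otimes_{\OO_F}\OO_F[G']$. Taking $G'$-coinvariants shows that both local numbers of generators are the same as for $\OO_{E_n}$. By Lemma \ref{lem:global}, the number of generators over the group ring is the largest of the numbers \eqref{eq:gn} attached to the prime powers exactly dividing $\mfrak$.
\end{rem}

\end{document}
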